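\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\AI}{\overline{A}_0}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem*{nota}{Notation}

\title{The automorphisms of the Kummer surface of $E\times E$ always induce
at least the alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}
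\begin{document}
\maketitle

{\bf Abstract.}
Let $E$ be the curve $y^2=x(x-1)(x-\la)$ over a finite field $\F_q$ of odd
characteristic $p$. We prove that the automorphisms of the Kummer surface of
$E\times E$ induce at least the alternating group on its $\F_q$-points whenever
$\la$ generates $\F_q$. For $q=p$ this removes the transitivity hypothesis from
a theorem of Logan and Patashnick, for every odd $p$ and every $\la$.

\section{Introduction}
The Markoff surface $x^2+y^2+z^2=3xyz$ carries three Vieta involutions, which
permute its nonzero points mod $p$. The work of Bourgain, Gamburd, and Sarnak
\cite{bgs}, together with that of Chen \cite{chen}, shows that the action is
transitive for large $p$, and a recent preprint of Jabara \cite{jabara} treats
all $p\ge5$. Meiri and Puder \cite{mpc} showed that, for $p\equiv1\bmod4$,
transitivity forces the action on points up to sign changes to be alternating
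or symmetric.

The same questions can be asked about a K3 surface with many automorphisms. For
the surfaces of Markoff type studied in \cite{flst}, transitivity can fail,
either because of finite orbits in characteristic $0$ or because there are two
large invariant sets \cite{od}. Logan and Patashnick \cite{lp} considered the
following family.

\begin{nota}
Let $E$ be the elliptic curve $y^2=x(x-1)(x-\la)$ over a field $k$ of
characteristic $p\ne2$, and let $K$ be the minimal resolution of
$(E\times E)/\pm1$. A quadratic twist of $E$ does not change $K$, so this covers
all curves with rational $2$-torsion. Let $A_0\subseteq\Aut K$ consist of the
specializations of automorphisms of the generic member of the family, over
$\Q(\la)$; generators were found by Keum and Kondo \cite{kk}. When $k=\F_q$, let
$\AI$ be the permutation group induced by $A_0$ on $K(\F_q)$.
\end{nota}

\begin{thm}[{\cite[Theorem 5]{lp}}]
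Let $k=\F_p$. If $\AI$ is transitive, then it contains the alternating group.
\end{thm}

Logan and Patashnick gave a heuristic argument that the hypothesis always holds,
and checked it for $p<100$. We know of no later work on this family. Our main
result proves their prediction and decides the question over every finite field
of odd order.

\begin{thm}\label{thm:main}
Let $q$ be a power of an odd prime $p$, and let $\la\in\F_q\setminus\{0,1\}$.
The following are equivalent:
\begin{enumerate}
\item $\F_q=\F_p(\la)$;
\item $\AI$ is transitive on $K(\F_q)$;
\item $\AI$ contains the alternating group on $K(\F_q)$.
\end{enumerate}
In particular, (2) and (3) always hold when $q=p$.
\end{thm}

Since $A_0$ preserves $K(\F_p(\la))$, the content of the theorem is that (1)
implies (3). We need only a subgroup $\Gamma$ of $A_0$, generated by
automorphisms coming from $E\times E$ and one further involution. Transitivity
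comes from a statement that also holds in characteristic $0$.

\begin{thm}\label{thm:orbits}
Suppose that $(p,\la)\ne(3,-1)$. Then every finite orbit of $\Gamma$ on
$K(\bar k)$ meets one of the sixteen exceptional curves.
\end{thm}

The group $\PGL_2(\Z)$ acts in the usual way on the exceptional curve over the
origin, and in characteristic $0$ it has no finite orbit there. Over a finite
field, on the other hand, all orbits are finite. So we obtain:

\begin{cor}
In characteristic $0$, the group $\Aut K$ has no finite orbit on $K(\bar k)$, for
any $\la$. If $k$ is finite and $(p,\la)\ne(3,-1)$, every point of $K(\bar k)$
lies on a smooth rational curve defined over $\F_p(\la)$.
\end{cor}

For comparison, Cantat and Dujardin \cite{cd} show in much greater generality
that finite orbits are not Zariski dense. Bogomolov and Tschinkel \cite{bt} show
that every point of a Jacobian Kummer surface over $\overline\F_p$ lies on a
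possibly singular rational curve.

\begin{rmk}
Theorem~\ref{thm:main} determines $\AI$ up to parity. According to
\cite[Theorem 7]{lp}, the generators of $\AI$ are even when $q=p$, and wherever
that holds we get exactly the alternating group. We do not use that statement,
and it needs an exception: Proposition~\ref{prop:odd} gives a curve with $j=0$
for which $\AI$ is the symmetric group. So ``contains'' cannot be replaced by
``equals'' in Theorem~\ref{thm:main}. We do not determine the parity in general.
\end{rmk}

Here is an outline of the proof. Given a finite orbit that avoids the
exceptional curves, we sum $d\theta/\omega$ over it, where $\theta$ is a
$1$-form and $\omega$ is the regular $2$-form. Summing functions over an orbit
and simplifying by means of the group is an idea used by Martin \cite{martin}
for the Markoff surface. Here it leads to an induction on the pole order of
$\theta$, which shows that every such sum vanishes, and this is absurd. We then
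prove $2$-transitivity, using a variant of \cite[Proposition 5]{lp}. As in
\cite{mpc} and \cite{lp}, we finish with a power of a fibrewise translation that
has many fixed points. Only this last step uses the classification of finite
simple groups, and no step uses a computer. In Section~\ref{sec:several} we
treat several surfaces at once.

\section{Geometry and automorphisms of the Kummer surface}
We identify $A=E\times E$ with the set of triples $(P_1,P_2,P_3)$ of sum $0$, by
$(P,Q)\mapsto(P,Q,-P-Q)$. Fix a nonzero regular $2$-form $\omega$ on $K$, and
define $\chi$ by $\gamma^*\omega=\chi(\gamma)\omega$ for $\gamma\in\Aut K$.

\begin{defn}
For $T\in A[2]$, the {\em line} $L_T$ is the exceptional curve over $T$. For
$t\in E[2]$ and $1\le i\le3$, the {\em node} $N_{i,t}$ is the curve on $K$ coming
from $\{P_i=t\}$. (The names, taken from \cite{lp}, refer to a quartic model. All
$28$ are smooth rational curves on $K$.) Let $D$ be their sum. The curves
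$N_{i,t}$ and $L_T$ meet transversally in one point when $T_i=t$, and there are
no other intersections. We call these points {\em corners}.
\end{defn}

The surface $K\setminus D$ is affine, being a finite quotient of the complement
of an ample divisor on $A$. The group $\Lambda=A[2]\rtimes\GL_2(\Z)$ acts on $K$
with $\chi=\det$. Its subgroup $H=A[2]\rtimes S_3$, where $S_3$ permutes the
$P_i$, preserves $D$ and is transitive on lines, on nodes, and on corners. Put
\[
N_0=N_{2,0}=\{Q=0\},\qquad \tau(P,Q)=(P+Q,Q),\qquad s(P,Q)=(-P-Q,Q).
\]
The transposition $s\in H$ fixes $N_0$ pointwise and acts by $-1$ on its normal
bundle.

\subsection{An involution exchanging lines and nodes}
Let $t_1,t_2,t_3$ be the points $(0,0),(1,0),(\la,0)$ of $E$, and let $c\in S_3$
have order $3$. The $c$-orbit of $(t_2,t_1,t_3)$ forms, together with $0$, a
subgroup $B$ of $A[2]$. Put
\[
D'=D-\sum_{T\in B}L_T .
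\]
Each node meets exactly one of the four omitted lines. Thus each of the $24$
components of $D'$ meets three others, so $D'$ is nef and $D'^2=24$.

For $1\le j\le3$, the three nodes $N_{i,t_j}$ and the three lines indexed by the
$c$-orbit of $(0,t_j,t_j)$ form a hexagon $\Theta_j$. The hexagons are disjoint.
The other six components of $D'$ are the $c$-orbits of $S=N_{1,0}$ and
$S'=L_{(t_1,t_2,t_3)}$, and each meets each hexagon once. So the $\Theta_j$ are
fibres of type $I_6$ of an elliptic fibration $\rho\colon K\to\P^1$, and these six
curves are sections.

\begin{defn}
Let $\sigma$ be the involution of $K$ given on the fibres of $\rho$ by
$X\mapsto S+S'-X$. Let $\Gamma$ be the group generated by $\Lambda$ and $\sigma$.
\end{defn}

The construction commutes with specialization, so $\Gamma\subseteq A_0$. Up to
elements of $H$, the map $\sigma$ is the Keum--Kondo generator called $f$ in
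\cite{lp}.

\begin{lem}\label{lem:sigma}
The involution $\sigma$ preserves $D'$, exchanges its lines with its nodes, and
exchanges the two curves through some corner. Every line of $D'$ is a
$B$-translate of a section of $\rho$, and also of a component of $\Theta_1$.
\end{lem}

\begin{proof}
The map $c$ preserves three fibres of $\rho$, hence all of them. It has order $3$
and the $j$-invariant of $\rho$ is not constant, so $c$ is a translation and
$\sigma c\sigma=c^{-1}$. Therefore $\sigma$ exchanges the $c$-orbits of $S$ and
$S'$, and it preserves $D'$. The dual graph of $D'$ is connected and bipartite,
so $\sigma$ exchanges lines and nodes. On a hexagon it inverts the rotation $c$,
so it is a reflection. It fixes no component, so it reverses an edge.

Since $1+c+c^2=0$ on $A$, the three nonzero classes of $A[2]/B$ are permuted
cyclically by $c$. This gives the last assertion.
\end{proof}

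\subsection{Actions on lines and nodes}
In this subsection $k=\F_q=\F_p(\la)$. Let $\Lambda(2)$ be the level-$2$
congruence subgroup of $\GL_2(\Z)$. Let $\Gamma_1\subseteq\Gamma$ be generated by
$\sigma\Lambda(2)\sigma$ and the translations $(P,Q)\mapsto(P+t,Q)$ for
$t\in E[2]$.

\begin{lem}\label{lem:psl}
The group $\Gamma_1$ preserves each node $N_{2,t}$ and acts on it through a group
containing $\PSL_2(\F_q)$.
\end{lem}

\begin{proof}
The group $\Lambda(2)$ preserves every line and has the same image mod $p$ as
$\GL_2(\Z)$. In any coordinate $\xi$ on a line for which the corners are
$0,1,\infty$, it therefore induces $\xi\mapsto\xi+1$ and $\xi\mapsto1/\xi$.
Transport this to $N_{2,t}\cong E/\pm1$ by $\sigma$. The four corners there are
the branch points of $E\to E/\pm1$, so we can choose $\xi$ so that the fourth is
$\la$. One of the translations then induces $\xi\mapsto\la/\xi$. We obtain
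$\xi\mapsto\la\xi$, and hence $\xi\mapsto\xi+h(\la)$ for every polynomial $h$
over $\F_p$. These maps and their conjugates by $\xi\mapsto1/\xi$ generate
$\PSL_2(\F_q)$.
\end{proof}

The next lemma is a form of \cite[Proposition 5]{lp}, which was proved for prime
fields using words found by machine.

\begin{lem}\label{lem:pairs}
Let $L\ne L'$ be lines. The elements of $\Gamma$ that preserve $L$ and fix $L'$
pointwise act transitively on $L(\F_q)$.
\end{lem}

\begin{proof}
We first show that all pairs of lines and all pairs of nodes lie in one
$\Gamma$-orbit. The pairs of lines with no common neighbour in $D$ form one
$H$-orbit $O_1$, and the pairs of nodes with a common neighbour form one
$H$-orbit $O_2$. Any other pair of lines can be translated into $D'$, and
$\sigma$ then takes it into $O_2$. Any other pair of nodes is taken by $\sigma$
into $O_1$. So is the pair $\{N_{1,0},N_{2,0}\}\in O_2$, whose common neighbour
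$L_0$ is not in $D'$. This proves the claim. It holds for ordered pairs too,
since any two lines are exchanged by a translation.

We may therefore replace $(L,L')$ by $(N_{2,t_1},N_0)$. By Lemma~\ref{lem:psl},
the stabilizer of this pair is $2$-transitive on $N_{2,t_1}(\F_q)$. The elements
fixing $N_0$ pointwise form a normal subgroup. It contains $s$, which acts
nontrivially on $N_{2,t_1}$, so it is transitive.
\end{proof}

\subsection{Finite orbits}
We now prove Theorem~\ref{thm:orbits}. Assume that $k=\bar k$ and
$(p,\la)\ne(3,-1)$, and suppose that $Z$ is a finite orbit meeting no line. By
Lemma~\ref{lem:sigma} it is disjoint from $D$. For a $1$-form $\theta$ regular on
$K\setminus D$, put
\[
\mu(\theta)=\sum_{X\in Z}\frac{d\theta}{\omega}(X)\in k.
\]
Then $\mu$ vanishes on closed forms. If $\gamma\in\Gamma$ and both $\theta$ and
$\gamma^*\theta$ are regular on $K\setminus D$, then
\begin{equation}\label{eq:inv}
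\mu(\gamma^*\theta)=\chi(\gamma)\mu(\theta).
\end{equation}
Also $\mu\ne0$. Indeed, on the affine surface $K\setminus D$ there are functions
$F_1,F_2$ that are local coordinates at one point of $Z$ and vanish to second
order at the others, and then $\mu(F_1\,dF_2)\ne0$. We will contradict this.

\subsubsection{Leading terms}
A $1$-form has {\em level at most $m$} along a curve $C$ if it is a section of
$\Omega^1(\log C)(mC)$ at the generic point of $C$. For $C=L_T$, this says that
its pullback to $A$ has order at least $-2m$ at $T$, where the differentials of
local parameters are given order $1$. Put $\cE=\Omega^1_K(\log D)$ and, for a
component $C$ of $D$,
\begin{gather*}
\cF_m=H^0(K,\cE(mD)),\qquad \cF_m(C)=H^0(K,\cE((m-1)D+C)),\\
W_C=H^0(C,\cE((m-1)D+C)|_C).
\end{gather*}
The {\em leading term} map $\cF_m(C)\to W_C$ has kernel $\cF_{m-1}$. For
$C\subset D'$, define $\cE'$, $\cF'_m(C)$, and $W'_C\subseteq W_C$ in the same way
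with $D'$ in place of $D$. If $C$ is a line of $D'$, then $W'_C=W_C$.

Let $z$ be an odd local parameter at $0\in E$. Let $dP,dQ$ be the pullbacks of
the invariant differential that agrees with $dz$ at $0$, and write $g'$ for the
corresponding derivative of a function $g$ on $E$. For $j\ge2$, choose a function
$\psi_j=z^{-j}+\cdots$ on $E$, regular away from $0$, with the parity of $j$.
From now on $z$ means $z(Q)$, and $w=z(P)$. At the corner $L_0\cap N_0$ the two
curves have local equations $w^2$ and $z/w$, and the other corners on $N_0$ are
translates of this one. It follows that $W_{N_0}$ consists of the expressions
\begin{equation}\label{eq:W}
z^{-m}\Bigl(g(P)\,dP+h(P)\frac{dz}{z}\Bigr),
\end{equation}
where $g,h$ have the parities of $m-1,m$, are regular off $E[2]$, and have poles
of order at most $m-1,m-2$ respectively.

\begin{lem}\label{lem:base}
We have $\mu(\cF_1)=0$.
\end{lem}

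\begin{proof}
By averaging, it is enough to treat $\theta\in\cF_1$ invariant under $A[2]$. Its
pullback to $A$ is $[2]^*\theta_0$, where $\theta_0$ is invariant under $-1$ and
is regular off $Y=\sum_i\{P_i=0\}$. Along $Q=0$, the form $\theta_0$ begins with
$z^{-1}(g\,dP+h\,dz/z)$, where $h$ is odd and has at most one simple pole. Hence
$h=0$, and the same holds on the other components of $Y$. Therefore
$\theta_0=F_1\,dP_1+F_2\,dP_2$ with odd $F_i\in H^0(A,\O(Y))$.

This space has dimension $Y^2/2=3$. It is spanned by $1$ and the slope and
intercept of the line through $P_1,P_2,P_3$, so $S_3$ acts trivially on it. Thus
$F_i\,dP_i$ is fixed by a transposition, and (\ref{eq:inv}) gives
$\mu(\theta)=0$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $m\ge2$.
\begin{enumerate}
\item The maps $\cF'_m(C)\to W'_C$ and $\cF_m(C)\to W_C$ are onto.
\item If $L\cap N$ is a corner of $D'$, the sections of $\cE'((m-1)D'+L+N)$
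generate its fibre at that corner.
\end{enumerate}
\end{lem}

\begin{proof}
We use the vanishing of $H^1$ for a nef and big divisor on a K3 surface, which
holds in every characteristic \cite[Chapter 2, Proposition 3.1]{huy}.

Let $L$ be a line of $D'$. By Lemma~\ref{lem:sigma} we may assume that it is a
section of $\rho$. By the same lemma there is a unit $U$ on $K\setminus D'$ with
a simple zero on $L$, namely a $B$-translate of a function with divisor
$\Theta_1-\Theta_2$. The residue along $L$ gives an exact sequence
\[
0\to H^0(\O_L(m-2))\to W'_L\to H^0(\O_L(m-3)).
\]
Since $H^1((m-1)D')=0$, the forms $F\,dU/U$ with $F\in H^0((m-1)D'+L)$ give all
residues. Next, let $\eta$ be the pullback by $\rho$ of a $1$-form whose polar
divisor consists of the three points below the $\Theta_j$. It vanishes on a
fourth fibre $\Theta$. Since $H^1((m-1)D'+\Theta)=0$, the forms $F\eta$ with
$F\in H^0((m-1)D'+L+\Theta)$ give all of $H^0(\O_L(m-2))$. So
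$\cF'_m(L)\to W'_L$ is onto.

Applying $\sigma$ and $H$, we obtain all of (1) except the case of $W_C$ for a
node. For this, note that (\ref{eq:W}) is the leading term of
$g(P)\psi_m(Q)\,dP+h(P)\psi_{m+1}(Q)\,dQ\in\cF_m(N_0)$.

For (2), the divisor $(m-1)D'+L+N$ has degree $m-2\ge0$ on $L$ and on $N$. By the
same vanishing, it has a section $F$ that is nonzero at the corner. The node $N$
lies in some $\Theta_j$; let $U'$ have divisor $\Theta_j-\Theta_{j'}$ with
$j'\ne j$. Then $F\,dU/U$ and $F\,dU'/U'$ generate the fibre.
\end{proof}

\subsubsection{The inductive step}
Let $m\ge2$ and assume that $\mu(\cF_{m-1})=0$. By Lemma~\ref{lem:lift}, $\mu$
induces a linear form $\phi_C$ on each $W_C$. By (\ref{eq:inv}), these forms are
compatible, up to the character $\chi$, with the action of $H$ on the $W_C$ and
with that of $\sigma$ on the $W'_C$.

For odd $m$ we will use the following three forms, all killed by $\mu$. Here $h$
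is odd, $g$ is even, and both are regular off $E[2]$. Each form has level at most
$m$ along $N_0$, with the leading term shown on the right:
\begin{align}
d\bigl(h(P)\psi_m(Q)\bigr)&\ \rightsquigarrow\ z^{-m}(h'\,dP-mh\,dz/z),\label{eq:R1}\\
(\tau^*-1)\bigl(h(P)\psi_{m+1}(Q)\,dP\bigr)&\ \rightsquigarrow\ z^{-m}(h'\,dP+h\,dz/z),\label{eq:R2}\\
(\tau^*-1)\bigl(g(P)\psi_{m+2}(Q)\,dQ\bigr)&\ \rightsquigarrow\ z^{-m}g'\,dz/z.\label{eq:R3}
\end{align}
All poles lie on $D$, because $\tau^*$ turns a function of $P$ into a function of
$P+Q$. If the poles of $h$ have order at most $m-2$ and those of $g$ have order
at most $m-3$, the forms have order at least $-2(m-1)$ at each point of $A[2]$,
and they lie in $\cF_m(N_0)$.

\begin{prop}\label{prop:curves}
We have $\phi_C=0$ for every component $C$ of $D$.
\end{prop}

\begin{proof}
Using $\sigma$ and $H$, we reduce to $C=N_0$, and we drop the subscript. If $m$
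is even, then $s$ acts trivially on $W$ while $\chi(s)=-1$, so $\phi=0$. Assume
that $m$ is odd.

\medskip\noindent{\em Homogeneous coordinates.}
The normal bundle of a $(-2)$-curve, with its zero section removed, is
$(\mathbb A^2\setminus0)/\pm1$. The leading term of a function with a pole of
order $j$, or of a form of level $j$, is thus homogeneous of degree $-2j$ in
coordinates $u,v$ on $\mathbb A^2$. Passing to leading terms respects products
and $d$, and automorphisms of $K$ induce linear changes of coordinates. For a
line, $\mathbb A^2$ is the tangent space of $A$.

We transport coordinates to $N_0$ from the line $\sigma N_0$, together with the
action of the stabilizer $S_3$ of that line in $H$. Then $S_3$ permutes
$u,v,-u-v$, and the three corners of $D'$ on $N_0$ are the zeros of $f=uv(u+v)$.
The space $W'$ is the part of degree $-2m$ of $f^{1-m}\Omega^1(\log f)$, and
\begin{equation}\label{eq:sign}
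\phi|_{W'}\text{ transforms under $S_3$ by the sign character.}
\end{equation}
The leading term of $z^2$ is a quartic $\Phi=f\ell_0$, where the linear form
$\ell_0$ defines the fourth corner. {\em The $S_3$-conjugates of $\ell_0$ span
all linear forms.} Otherwise $\la=1-\la=1/\la$, which is the excluded case.

Let $V_j$ be the space of binary forms of degree $j$, and let
$\eps=u\,dv-v\,du$, which is a constant multiple of $z\,dP$. Then
\[
W=\{\Phi^{-m}(a\,d\Phi+b\,\eps): a\in V_{2m-4},\ b\in V_{2m-2}\},
\]
and $b=0$ corresponds to $g=0$ in (\ref{eq:W}).

\medskip\noindent{\em A criterion.}
We claim that $\phi(W')=0$ provided that
\begin{equation}\label{eq:crit}
\phi\bigl(f^{-m}r\,d(f\ell)\bigr)=0\qquad\text{for all }r\in V_{m-4},\ \ell\in V_1.
\end{equation}
The forms $f^{-m}d(fu)$ and $f^{-m}d(fv)$ define a map from $\O(m-4)^2$ to the
bundle $\mathcal W'$ on $N_0$ whose sections are $W'$. Since
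$d(fu)\wedge d(fv)=4f^2\,du\wedge dv$, it is injective, and its cokernel has
length $1$ at each zero of $f$ and vanishes elsewhere. Now $H^1(\O(m-4))=0$, so
(\ref{eq:crit}) implies that $\phi|_{W'}$ factors through the sum of these three
one-dimensional spaces.

The fibre of $\mathcal W'$ at $u=0$ is spanned by $u^{1-m}v^{-m-1}du/u$ and
$u^{1-m}v^{-m-1}dv/v$. The transposition fixing $u$ acts on it by
$(-1)^{m+1}=1$. The same holds at the other two zeros, and the claim follows from
(\ref{eq:sign}).

\medskip\noindent{\em Case 1: $m+1\ne0$ in $k$.}
Subtracting (\ref{eq:R1}) from (\ref{eq:R2}) shows that $\phi$ kills every element
of $W$ with $b=0$. This gives (\ref{eq:crit}) for $\ell=\ell_0$, and then for all
$\ell$ by (\ref{eq:sign}). Hence $\phi(W')=0$.

For $\theta\in W$ we have $\theta\wedge d\Phi=-4\Phi^{1-m}b\,du\wedge dv$. The
form $d\Phi/f$ is a nowhere vanishing section of $\Omega^1(\log f)$ on
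$\mathbb A^2\setminus0$. So $\theta\mapsto b/\ell_0^{m-1}$ is a surjection
$\mathcal W'\to\O(m-1)$ with kernel $\O(m-4)$, and it is onto on sections.
Regarded as a function of $b\in V_{2m-2}$, the form $\phi$ therefore kills
$\ell_0^{m-1}V_{m-1}$. The translations preserving $N_0$ permute its corners
transitively, so $\phi$ also kills $u^{m-1}V_{m-1}+v^{m-1}V_{m-1}=V_{2m-2}$.

\medskip\noindent{\em Case 2: $m+1=pe$.}
Here $e$ is even. The element (\ref{eq:W}) is closed exactly when $g=h'$, so by
(\ref{eq:R1}) $\phi$ kills all closed elements of $W$. Put
\[
\beta(a,\ell)=\phi\bigl(f^{-m-1}a\,d(f\ell)\bigr)
\qquad(a\in fV_{m-4},\ \ell\in V_1).
\]
We show that $\beta=0$, which is (\ref{eq:crit}).

If $G=z^{-m-1}g(P)$, the leading term in (\ref{eq:R3}) is a nonzero constant
multiple of $(dG/\eps)\,d\Phi$. As $g$ varies, $G$ runs over
$\Phi^{1-m}V_{2m-6}$. This space contains $f^{-m-1}R$ for each $R\in V_{m+1}$
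divisible by $f^2$. Since $f^{-m-1}$ is a $p$th power, we get
$\beta(dR/\eps,\ell_0)=0$. By (\ref{eq:sign}), $\beta(dR/\eps,\ell)=0$ for all
such $R$ and all $\ell$.

For $i+j=m+1$ we have $d(u^iv^j)=ju^{i-1}v^{j-1}\eps$. Suppose that
$a\in fV_{m-4}$ involves none of the monomials
\[
M_i=u^{pi-1}v^{p(e-i)-1}\qquad(0<i<e).
\]
Then $a\eps=dR$ for some $R\in V_{m+1}$. By adding the $p$th power of a form of
degree $e\ge2$, we can make $R$ vanish at the three zeros of $f$. As $dR$ also
vanishes there, $f^2$ divides $R$. Hence $\beta(a,\cdot)=0$. Writing $a_i$ for the
coefficient of $M_i$ in $a$, we conclude that there are scalars
$\alpha_i,\alpha'_i$ such that, for all $a\in fV_{m-4}$,
\[
\beta(a,u)=\sum\alpha_ia_i,\qquad\beta(a,v)=\sum\alpha'_ia_i.
\]

For $r\in V_{m-6}$, Euler's formula and $m\equiv-1\bmod p$ give
\[
d(f^3r)=\bigl((f^2r)_u+\tfrac12ff_ur\bigr)d(fu)
+\bigl((f^2r)_v+\tfrac12ff_vr\bigr)d(fv).
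\]
The form $f^{-m-1}d(f^3r)$ is closed, and a partial derivative involves no $M_i$.
Therefore
\begin{equation}\label{eq:syz}
\beta\bigl((uv^4+3u^2v^3+2u^3v^2)r,u\bigr)
+\beta\bigl((2u^2v^3+3u^3v^2+u^4v)r,v\bigr)=0.
\end{equation}
If $p\ge5$, taking $r=u^{pi-2}v^{p(e-i)-5}$ gives $\alpha_i=0$, and symmetrically
$\alpha'_i=0$. If $p=3$, letting $r$ run over the monomials in (\ref{eq:syz})
gives
\[
\alpha_{i+1}=0,\qquad\alpha'_i=0,\qquad\alpha_i+\alpha'_{i+1}=0
\qquad(1\le i\le e-2),
\]
so all the scalars vanish when $e\ge4$. If $p=3$ and $e=2$, then $\beta(a,\cdot)$
depends only on the coefficient of $u^2v^2$ in $a\in fV_1$, which is
$S_3$-invariant. Each of $u,v$ is fixed by a transposition, so (\ref{eq:sign})
gives $\beta=0$ here too.

Thus $\phi(W')=0$. Now $\phi$ factors through
$d\colon W\to\Phi^{-m}V_{2m-2}\,du\wedge dv$. For $b\in V_{m-2}$ the form
$f^{-m}b\,\eps$ lies in $W'$, and its derivative is
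$-2m\,\Phi^{-m}\ell_0^mb\,du\wedge dv$. Using translations as in Case~1, we need
only check that the multiples of $u^m$, $v^m$, and $(u+v)^m$ span $V_{2m-2}$. The
first two give every monomial except $(uv)^{m-1}$, and this occurs in
$(u+v)^mv^{m-2}$ with coefficient $m\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
We complete the inductive step. By Lemma~\ref{lem:lift}(1), a section of
$\cE(mD)$ that vanishes at all corners is a sum of elements of the $\cF_m(C)$, so
it is killed by $\mu$. By Lemma~\ref{lem:lift}(2) and the action of $H$, the
values at the corners can be prescribed independently. So $\mu|_{\cF_m}$ is a sum
of uniquely determined linear forms on the fibres of $\cE(mD)$ at the corners.
It suffices to show that the form $\nu$ at $L_0\cap N_0$ is zero. That fibre has
basis
\[
e_w=(wz)^{-m}dw/w,\qquad e_z=(wz)^{-m}dz/z.
\]
If $m$ is even, $s$ acts trivially on it, so $\nu=0$.

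Let $m$ be odd. At a corner whose two curves are exchanged by $\sigma$, choose
local equations $x$ and $y=\sigma^*x$ for them. We see that $\chi(\sigma)=-1$ and
that $\sigma$ fixes $(xy)^{-m}d(xy)/xy$. By Lemma~\ref{lem:lift}(2) and
(\ref{eq:inv}), this vector is killed. Moving it to $L_0\cap N_0$ by $H$, we get
$\nu(e_w)=-\nu(e_z)$.

Now take $h=\psi_m$ in (\ref{eq:R2}) and $g=\psi_{m-1}$ in (\ref{eq:R3}). The
resulting forms are sections of $\cE((m-1)D+L_0+N_0)$, so they contribute only at
our corner, where their values are $-me_w+e_z$ and $(1-m)e_z$. Hence
$(1+m)\nu(e_z)=(1-m)\nu(e_z)=0$, and $\nu=0$.

Starting from Lemma~\ref{lem:base}, we have shown that $\mu(\cF_m)=0$ for all
$m$. This contradicts $\mu\ne0$.
\end{proof}

\subsection{The action on $K(\F_q)$}
Let $k=\F_q=\F_p(\la)$, let $\Omega=K(\F_q)$, and let $G$ be the permutation
group induced on $\Omega$ by $\Gamma$. Let $n_+,n_-$ be the numbers of rational
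points on $E$ and its quadratic twist, in either order. Both are divisible by
$4$, and their sum is $2q+2$. A point of $\Omega$ off the lines is $\pm(P,Q)$,
with $P,Q$ rational points of one of these two curves. So
\[
n=|\Omega|=\tfrac12(n_+^2+n_-^2)+16q\equiv0\bmod 8.
\]
If $q=p$, then $n_\pm<4p$, and so $p\nmid n_+n_-$.

\begin{prop}\label{prop:two}
The group $G$ is $2$-transitive.
\end{prop}

\begin{proof}
Every orbit meets a line. This is Theorem~\ref{thm:orbits} if $q>3$, and for
$q=3$ the lines contain all $64$ points. The components of $D$ form one
$\Gamma$-orbit, so $G$ is transitive by Lemma~\ref{lem:psl}.

For $X\in\Omega\setminus L_0$, let $J_X\subseteq\PGL_2(\F_q)$ be the group induced
on $L_0$ by the elements of $\Gamma$ that preserve $L_0$ and fix $X$. We claim
that $J_X$ is transitive on $L_0(\F_q)$. Replacing $X$ by $\gamma X$, where
$\gamma$ preserves $L_0$, conjugates $J_X$ by $\gamma|_{L_0}$. If some such
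$\gamma X$ is on a line, the claim follows from Lemma~\ref{lem:pairs}, so assume
that none is. If $q=p$, the congruence subgroup of $\SL_2(\Z)$ of level $n_+n_-$
fixes $X$ and induces $\PSL_2(\F_p)$, as required.

Let $q>p$, and write $\gamma X=\pm(P,Q)$. The $p$-part of $\langle P,Q\rangle$ is
cyclic. After applying an element of $\SL_2(\Z)$, the order $j$ of $Q$ is
therefore prime to $p$, and $\tau^j$ fixes the point. By Lemma~\ref{lem:psl}, it
follows that $J=J_X\cap\PSL_2(\F_q)$ shares a subgroup of order $p$ with every
conjugate of $\PSL_2(\F_p)$ in $\PSL_2(\F_q)$. The $p+1$ such subgroups of
$\PSL_2(\F_p)$ lie in one conjugacy class of $\PSL_2(\F_q)$, of size at least
$(q^2-1)/(2p-2)$. By averaging, the number of subgroups of order $p$ in $J$ is at
least
\[
\frac{q^2-1}{2(p^2-1)}>\frac{q-1}{p-1}.
\]
By Dickson's theorem \cite[Chapter 3, \S6]{suz}, a proper subgroup of
$\PSL_2(\F_q)$ of order divisible by $p$ lies in a Borel subgroup, or is
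$\PSL_2(\F_{q'})$ or $\PGL_2(\F_{q'})$ with $q'^2\le q$, or is the alternating
group of degree $5$ with $p=3$. Our count excludes all but the last, and in that
case forces $q=9$. The ten Sylow $3$-subgroups of $J$ then have distinct fixed
points on $\P^1(\F_9)$, so $J$ is again transitive. This proves the claim.

Join two points of $\Omega$ when they lie on a common $\Gamma$-translate of
$L_0$. The component of this graph containing $D(\F_q)$ is preserved by $\Lambda$
and $\sigma$, so the graph is connected. Being finite and vertex-transitive, it
stays connected when a vertex $X$ is removed. For each translate $C$ of $L_0$,
the set $C(\F_q)\setminus\{X\}$ lies in one orbit of the stabilizer $G_X$, by the
claim if $X\notin C$ and by Lemma~\ref{lem:psl} if $X\in C$. Hence $G_X$ is
transitive on $\Omega\setminus\{X\}$.
\end{proof}

\begin{lem}\label{lem:fix}
Some power of $\tau$ has order $p$ on $\Omega$ and fixes at least $n/3$ points,
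unless $(q,n)$ is $(3,64)$, $(9,248)$, or $(27,1280)$.
\end{lem}

\begin{proof}
If $p\nmid n_+n_-$, then $\tau^{n_+n_-}$ has order $p$ and moves exactly $16q$
points, namely $q$ on each line. We have $n\ge(q+1)^2+16q\ge24q$ for $q\ge7$, and
$n=120=24q$ for $q=5$.

Otherwise $q\ge p^2$, and we may assume that $p\mid n_+$ and $p\nmid n_-$. The
$p$-part of the group of order $n_+$ is cyclic. So $\tau^{n_+n_-/p}$ has order
$p$ and fixes at least $\frac12(n_-^2+n_+^2/p)$ points. This is at least $n/3$
when
\[
2n_-^2\ge(1-3/p)n_+^2+32q.
\]
For $x=\sqrt q\ge11$, this follows from Hasse's bound and $p\le x$, since
\[
2(x-1)^4-(1-3/x)(x+1)^4-32x^2=x^2(x^2-9x-14)+6x+13+3/x>0.
\]
For smaller $q$, Hasse's bound and $4p\mid n_+$ leave
\[
(q,n_+)=(9,12),\ (25,20),\ (27,24),\ (27,36),\ (49,56),\ (81,72),\ (81,84),\ (81,96).
\]
The inequality fails only for $(9,12)$ and $(27,36)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
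Suppose that $G$ does not contain the alternating group. We have $8\mid n$ and
$n\ge64$, so the classification of $2$-transitive groups \cite[Section 7.7]{dm}
leaves the following possibilities. In each we bound the number of fixed points
of an element of odd prime order.
\begin{enumerate}
\item $G$ is an affine group on $\F_2^d$. The bound is $n/4$.
\item $G$ acts by collineations on $\P^{d-1}(\F_r)$, with $r$ odd and $d\ge4$. The
bound is $(n-1)/3$, the size of a hyperplane, if $r=3$. It is $(n-1)/r+1$ if
$r\ge5$.
\item $G=\operatorname{Sp}_{2d}(2)$ acts on $2^{d-1}(2^d\pm1)$ quadratic forms, with
$d\ge4$. A fixed form is determined by its restriction to the nondegenerate space
of fixed vectors, so the bound is $2^{d-2}(2^{d-1}+1)$.
\item $G$ has socle $\PSL_2(r)$ with $n=r+1$, or socle $\operatorname{PSU}_3(r)$ or
${}^2G_2(r)$ with $n=r^3+1$. The bound is $\sqrt n+1$.
\item $G$ is the Higman--Sims group and $n=176$. The bound is $16$.
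\end{enumerate}
All these bounds are less than $n/3$, so we are in one of the exceptional cases
of Lemma~\ref{lem:fix}. The degree $248$ does not occur in the list. The degree
$1280$ occurs only for subgroups of $\PGL_2(\F_{1279})$, and these are excluded
because $\tau$ is nontrivial and has more than two fixed points.

There remains $q=3$, with $G$ affine on $\Omega\cong\F_2^6$. The fixed set of
$\tau$ is $N_0(\F_3)$. This set is therefore an affine plane, and so is every
line and every node. The element $\tau^2$ has order $3$, has $16$ fixed points,
and acts nontrivially on each line. The direction of each line is thus the
two-dimensional image of $\bar\tau^2-1$, where the bar denotes the linear part.
So the lines are parallel and, applying $\sigma$, so are the nodes. Two nodes
that meet a common line must then meet the same four lines. This is false for
$N_{1,0}$ and $N_{2,0}$.
\end{proof}

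\subsubsection{An odd permutation}
\begin{prop}\label{prop:odd}
For $q=13$ and $\la=4$, the group $\AI$ is the symmetric group on the $408$
points of $K(\F_{13})$.
\end{prop}

\begin{proof}
We show that $\sigma$ is odd. After a twist, $E$ is $y^2=x^3-1$, and
$\{n_+,n_-\}=\{12,16\}$. Write the line through $P_1,P_2,P_3$ as $y=\kappa(x-t)$,
and put $M=\kappa^2$. Then
\[
x^3-1-M(x-t)^2=\prod_i\bigl(x-x(P_i)\bigr).
\]
Evaluating at the roots of $x^3-1$ shows that $(t-x(t_1))/(t-x(t_2))$ has divisor
$\Theta_1-\Theta_2$, so $t$ defines $\rho$. The quotient of the generic fibre by
$c$ is obtained from the discriminant of this cubic. It is
\[
Y^2=4(t^3-1)M^3-(27t^4-36t)M^2-54t^2M-27.
\]
The section $S$ maps to infinity and $S'$ maps to $(0,\delta)$, where
$\delta^2=-27$.

Since $\chi(\sigma)=-1$, the fixed locus of $\sigma$ is a smooth curve. It has no
vertical component, because all fibres are reduced: a nonreduced fibre would give
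Picard number at least $21$, whereas $E$ is ordinary. The quotient by $c$ has odd
degree, so the fixed curve is birational to the curve of halves of $(0,\delta)$.
These correspond to the lines $Y=\delta(t^2(\zeta-1)M-1)$ whose two further
intersections with the cubic coincide, that is, to
\[
3\bigl(3t^3\zeta(\zeta-2)+4\bigr)^2+32(t^3-1)\zeta=0.
\]
Solving for $t^3$ with $3\zeta=2r^2+4$ gives the birational model
\[
t^3=\frac{2r+1}{(r^2+2)(r+1)^2}.
\]
Over $\F_{13}$, its normalization has one point above each of $r=6,12$, three
above each of $r=3,5,9,10$, and no others. So $\sigma$ has $14$ fixed points and
is a product of $197$ transpositions.
\end{proof}

This also answers \cite[Question 1]{lp} in the negative.

\section{Several Kummer surfaces}\label{sec:several}
In \cite[Proposition 6]{lp}, the diagonal action on several surfaces is treated
assuming transitivity, and assuming that surfaces over the same field have
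different numbers of points. Numerical evidence reported there suggests that the
second assumption is unnecessary. We can remove both.

\begin{prop}
For $1\le i\le r$, let $K_i$ be the surface with parameter $\la_i$ over the finite
field $\F_{q_i}=\F_{p_i}(\la_i)$ of odd order. Suppose that no two $\la_i$ have the
same characteristic and the same minimal polynomial. Then the generic group
$\Gamma$ acts on $\prod_iK_i(\F_{q_i})$ through a group containing the product of
the alternating groups.
\end{prop}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, the commutator subgroup of $\Gamma$ maps
onto each alternating group. These groups are nonabelian and simple. By Goursat's
lemma the map onto their product is surjective, unless two factors, say the first
two, are linked by an isomorphism. As the degrees exceed $6$, such an isomorphism
comes from a bijection $K_1(\F_{q_1})\to K_2(\F_{q_2})$. The bijection commutes
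with all of $\Gamma$, since the alternating group has trivial centralizer.

The fixed points of $\tau$ lie on the four nodes $N_{2,t}$, and only $N_0$ is
fixed pointwise. By Lemma~\ref{lem:psl}, $N_0(\F_{q_i})$ is therefore the only
$\Gamma_1$-orbit fixed pointwise by $\tau$. So the bijection matches these two
sets, and $q_1=q_2$. Let $h$ be the minimal polynomial of $\la_1$. The proof of
Lemma~\ref{lem:psl} gives one word that acts on $N_0$ by $\xi\mapsto\xi+h(\la_i)$
for both $i=1$ and $i=2$. Hence $h(\la_2)=0$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bt} F. Bogomolov, Y. Tschinkel, {\em Rational curves and points on K3 surfaces}, arXiv:math/0310254.
\bibitem{bgs} J. Bourgain, A. Gamburd, P. Sarnak, {\em Strong approximation and Diophantine properties of Markoff triples}, J. Amer. Math. Soc. 39 (1), 177--204 (2026).
\bibitem{cd} S. Cantat, R. Dujardin, {\em Finite orbits for large groups of automorphisms of projective surfaces}, arXiv:2012.01762.
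\bibitem{chen} W. Chen, {\em Nonabelian level structures, Nielsen equivalence, and Markoff triples}, Ann. of Math. 199, 301--443 (2024).
\bibitem{dm} J. D. Dixon, B. Mortimer, {\em Permutation groups}. Graduate Texts in Mathematics 163. Springer, 1996.
\bibitem{flst} E. Fuchs, M. Litman, J. H. Silverman, A. Tran, {\em Orbits on K3 surfaces of Markoff type}, arXiv:2201.12588.
\bibitem{huy} D. Huybrechts, {\em Lectures on K3 surfaces}. Cambridge University Press, 2016.
\bibitem{jabara} E. Jabara, {\em Connectivity of Markoff graphs modulo primes}, arXiv:2612.36937.
\bibitem{kk} J. Keum, S. Kondo, {\em The automorphism groups of Kummer surfaces associated with the product of two elliptic curves}, Trans. AMS 353 (4), 1469--1487 (2001).
\bibitem{lp} A. Logan, O. Patashnick, {\em The automorphisms of certain Kummer surfaces act on the points mod $p$ by the alternating group}, arXiv preprint, November 2023.
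\bibitem{martin} D. E. Martin, {\em Markoff triples and Nielsen equivalence in $\SL_2(\F_p)$}, arXiv:2510.07577.
\bibitem{mpc} C. Meiri, D. Puder, with an appendix by D. Carmon, {\em The Markoff group of transformations in prime and composite moduli}, Duke Math. J. 167 (14), 2679--2720 (2018).
\bibitem{od} E. O'Dorney, {\em Large orbits on Markoff-type K3 surfaces over finite fields}, arXiv:2209.10436.
\bibitem{suz} M. Suzuki, {\em Group theory I}. Springer, 1982.
\end{thebibliography}
\end{document}
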